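# Lie systems and the Lie algebras that guarantee stability under arbitrary switching

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### 1.1 The interest of Lie algebras in switched systems

Let $f_1,\dots,f_m$ be smooth vector fields on $\mathbb R^n$, the *modes*, each having the origin as a globally asymptotically stable (GAS) equilibrium. The *switched system* is
$$\dot x=f_{\sigma(t)}(x),\tag{1}$$
where $\sigma$ is an arbitrary piecewise constant signal. It is *globally uniformly asymptotically stable* (GUAS) if $|x(t)|\le\beta(|x(0)|,t)$ for one class-$\mathcal{KL}$ function $\beta$ and all signals.

For linear modes, stability is guaranteed when the generated Lie algebra $\mathfrak g$ is solvable [9]. More generally, a compact Levi factor suffices, and this condition is optimal [2]. Liberzon asked which structural properties of $\mathfrak g$ guarantee stability for nonlinear modes [7]; see [8] for the history of the problem.

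Stability is known for commuting modes [10], and for pairs generating a nilpotent algebra of class two [11]. For pairs of class three, Sharon and Margaliot [14] reduce every trajectory to four switchings between convex combinations of the modes, which gives stability when those combinations are GAS. Zagabe and Mauroy [16] treat analytic modes with Hurwitz linear parts generating a solvable algebra, on suitable bounded invariant sets.

We determine all the structural properties of finite-dimensional Lie algebras that guarantee stability. No hyperbolicity is assumed, and the main work concerns algebras that are not nilpotent.

Our approach comes from the theory of Lie systems, as presented in Sardón's thesis [13]. If $\dim\mathfrak g<\infty$, then (1) is a Lie system with Vessiot–Guldberg algebra $\mathfrak g$. All its solutions come from one curve in a Lie group, and that curve can be reduced to a subgroup by a time-dependent change of variables [3, 13]. We reduce it to a Cartan subgroup, up to errors too small to affect stability.

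### 1.2 Main results

A *subquotient* is a quotient of a subalgebra. An element $f\in\mathfrak g$ is *regular* if the generalized null space of $\operatorname{ad}f$ has the least possible dimension. Regular elements form a dense open set. We need the following algebras.

- $\mathfrak{aff}$ is the non-abelian algebra of dimension two.
- $\mathfrak e(2)$ is the algebra of Euclidean motions of the plane.
- $\mathfrak n_4$ is the nilpotent algebra of dimension four and class three.
- $\mathfrak o_\lambda=\mathbb RX\oplus V\oplus V^*\oplus\mathbb RC$, for $\lambda\in1+i\mathbb R$. Here $V=\mathbb R$ if $\lambda=1$ and $V=\mathbb C$ otherwise. The element $X$ acts on $V$ by $\lambda$ and on $V^*$ dually, and the remaining nonzero brackets are $[v,v^*]=\langle v^*,v\rangle C$.

Let $\mathcal L$ be the list consisting of $\mathfrak{sl}(2,\mathbb R)$, $\mathfrak e(2)$, $\mathfrak n_4$ and all the $\mathfrak o_\lambda$.

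**Definition.** A *structural property* is a class $\mathcal P$ of finite-dimensional real Lie algebras closed under isomorphisms, subalgebras, quotients and finite direct sums. It *guarantees stability* if (1) is GUAS whenever the modes are GAS and generate a member of $\mathcal P$.

The conditions "abelian", "nilpotent of class at most $c$", "solvable" and "compact Levi factor" are all structural.

**Theorem 1.** *A structural property guarantees stability if and only if it contains none of the algebras $\mathfrak{aff}$, $\mathfrak e(2)$, $\mathfrak n_4$, $\mathfrak o_\lambda$.*

For regular modes we can decide each algebra individually. As in [2], we adjoin a central direction.

**Theorem 2.** *For a finite-dimensional real Lie algebra $\mathfrak a$, the following are equivalent.*

1. *System (1) is GUAS whenever its modes are GAS, generate a subquotient $\mathfrak g$ of $\mathbb R\oplus\mathfrak a$, and are regular in $\mathfrak g$.*
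2. *No subquotient of $\mathfrak a$ belongs to $\mathcal L$.*

The paper is organized as follows.

- **Section 2: Geometric fundamentals.** We express stability in terms of the Lie group.
- **Section 3: On the necessity of the conditions.** We give a counterexample for each forbidden algebra.
- **Section 4: Structure of the Vessiot–Guldberg algebra.** We describe the algebras that remain.
- **Section 5: Reduction to a Cartan subgroup.** We replace the transversal part of a trajectory by finitely many impulses and then absorb them.
- **Section 6: Stability and classification.** We prove Theorems 1 and 2.

## 2. Geometric fundamentals

### 2.1 The Lie system on the group

Let $\mathfrak g$ be finite-dimensional and let $G$ be its simply connected group. A *control* of *length* $T$ is a bounded measurable map $u:[0,T]\to\mathfrak g$. It defines a curve by $\dot g_u=g_uu$, $g_u(0)=e$. We call $g_u(T)$ its *endpoint*, and write $\Phi_u$ for the time-$T$ flow of the time-dependent vector field $u$.

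The fields need not be complete, so $G$ need not act on $\mathbb R^n$. Choose a smooth proper Lyapunov function $W$ for $f_1$ [6], and put $D_r=\{W\le r\}$ for $r>0$.

**Lemma 3.** *If $u$ and $u'$ have the same endpoint $g$, and $\Phi_u,\Phi_{u'}$ are defined on $D_r$, then they coincide on $D_r$.*

*Proof.* The two curves in $G$ are homotopic. Since all fields vanish at $0$, the flows along the homotopy are defined near $0$. By Lie's theorem on local actions, $\Phi_u$ and $\Phi_{u'}$ have the same germ there.

Both maps carry $f_1$ to $\operatorname{Ad}(g^{-1})f_1$. Hence they send the forward $f_1$-trajectory of $x\in D_r$ to two integral curves of one field. These curves agree for large times, so they agree at time zero. ∎

We say that $g$ *maps $D_r$ into $D_{r'}$* if this holds for $\Phi_u$, for some control $u$ with endpoint $g$. By Lemma 3 the map is unambiguous. Concatenation of controls and Gronwall's inequality give the following rules.

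- **(A1)** If $g$ maps $D_r$ into $D_{r'}$ and $g'$ maps $D_{r'}$ into $D_{r''}$, then $gg'$ maps $D_r$ into $D_{r''}$.
- **(A2)** If $r<r'$, all elements close to $e$ map $D_r$ into $D_{r'}$.
- **(A3)** Compact subsets of $G$ are *equicontinuous*: for every $\varepsilon$ there is $\delta$ such that all their elements map $D_\delta$ into $D_\varepsilon$.

A sequence $g_k$ *contracts* $D_r$ if, for every $\varepsilon$, it maps $D_r$ into $D_\varepsilon$ for large $k$. An element $\xi\in\mathfrak g$ is *attracting* if $\{e^{t\xi}\}_{t\ge0}$ is equicontinuous and contracts some $D_r$ as $t\to\infty$. The modes are attracting, and by (A3) so are the conjugates of attracting elements.

A control is *admissible* if it takes values in $\operatorname{conv}\{f_1,\dots,f_m\}$. Let $S$ be the set of endpoints of admissible controls. Those of length at most $T$ form a compact set, in which endpoints of switching signals are dense. By (A1), (A2) and a finite covering, they map any given $D_r$ into a common $D_{r'}$.

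**Lemma 4.** *Suppose that $S$ is equicontinuous. Suppose also that, for every $R$ and every admissible control $u$ on $[0,\infty)$, some sequence $g_u(T_k)$ contracts $D_R$. Then (1) is GUAS.*

*Proof.* Given $R$ and $\varepsilon$, choose $\delta$ such that $S$ maps $D_\delta$ into $D_\varepsilon$. For each $u$, choose $T$ such that $g_u(T)$ maps $D_{R+1}$ into $D_\delta$.

If $u'$ is weak-$*$ close to $u$, then $g_{u'}(T)=s\,g_u(T)$ with $s$ close to $e$. So $g_{u'}(t)$ maps $D_R$ into $D_\varepsilon$ for all $t\ge T$. The admissible controls form a weak-$*$ compact set, so one $T$ serves for all of them.

Thus the system is uniformly attractive, uniformly bounded and uniformly stable. ∎

### 2.2 Algebras of class two

Stability through bounded factorizations goes back to Gurvits [5]; see also [1, 11]. We need a weighted version, based on Carathéodory's argument.

**Lemma 5.** *Let $\mathfrak m$ have dimension $d$ and class at most two, and let $e_1,\dots,e_q\in\mathfrak m$. Consider a product $\exp(c_1e_{i_1})\cdots\exp(c_Le_{i_L})$ and weights $w_l>0$. One can change the $c_l$ so that each $e_i$ has at most $d$ nonzero coefficients. This can be done without changing the product, reversing a sign, or increasing $\sum w_l|c_l|$.*

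*Proof.* The logarithm of the product is
$$\sum_l c_le_{i_l}+\tfrac12\sum_{l<l'}c_lc_{l'}[e_{i_l},e_{i_{l'}}].$$
This is affine in the coefficients of any one $e_i$. If more than $d$ of them are nonzero, they admit a nonzero variation that preserves the product.

Orient the variation so that $\sum w_l|c_l|$ does not increase. Some $|c_l|$ then decreases, and we follow the variation until a coefficient vanishes. Repeat. ∎

**Lemma 6.** *Let $\xi_1,\dots,\xi_q$ be attracting and generate a subalgebra of class at most two. The endpoints of controls in $\operatorname{conv}\{\xi_i\}$ are equicontinuous. There is $r_0>0$ such that every sequence of such endpoints with lengths tending to infinity contracts $D_{2r_0}$. In particular, convex combinations of the $\xi_i$ are attracting.*

*Proof.* Apply Lemma 5 to the elements $(\xi_i,1)$, where the extra central coordinate records time. A switching endpoint of length $T$ becomes a product of $L$ factors $e^{t_l\xi_{i_l}}$, with $t_l\ge0$, $\sum t_l=T$ and $L$ independent of the signal. Such products form a compact set, so the same holds for measurable controls.

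A product of $L$ equicontinuous sets is equicontinuous. Choose $r_0$ so small that products of at most $L$ factors map $D_{2r_0}$ into a set contracted by every $\xi_i$. One factor has $t_l\ge T/L$, and this gives the contraction. ∎

## 3. On the necessity of the conditions

Solutions of $\bar f=(f_1+f_2)/2$ are locally uniform limits of switched solutions. To disprove GUAS, it is therefore enough to show that $\bar f$ is not GAS.

**Example 1 ($\mathfrak{sl}(2,\mathbb R)$).** Take the linear modes with matrices
$$\begin{pmatrix}-1&3\\ 1/12&-1\end{pmatrix},\qquad\begin{pmatrix}-1&1/12\\ 3&-1\end{pmatrix}.$$
They generate $\mathbb R\oplus\mathfrak{sl}(2,\mathbb R)$. Both have eigenvalues $-1/2$ and $-3/2$, so they are regular and GAS. Their average has a positive eigenvalue.

**Example 2 ($\mathfrak e(2)$ and $\mathfrak n_4$).** On $\mathbb R^2$, let $Ax=(-x_2,x_1)$ or $Ax=(0,x_1)$, and put
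$$f_{1,2}(x)=\pm Ax-x_2^2\,x.$$
With $y(t)=e^{\pm tA}x(0)$, the solutions are
$$x(t)=y(t)\Big(1+2\int_0^ty_2^2\Big)^{-1/2}.$$
In both cases $\int_0^ty_2^2\ge ct|y(t)|^2$ for $t\ge1$. Hence $|x(t)|^2\le1/(2ct)$, and both modes are GAS. The average vanishes on the line $x_2=0$.

The algebra is spanned by $Ax$ and the commuting fields $q(x)x$, with $q$ a quadratic form. It is $\mathbb R\oplus\mathfrak e(2)$ in the first case and $\mathfrak n_4$ in the second. The modes are regular.

The next two examples are built on open subsets $O$ of spheres. A manifold carrying a smooth vector field with a GAS equilibrium is diffeomorphic to Euclidean space [15], so they give examples on $\mathbb R^n$.

**Example 3 ($\mathfrak o_\lambda$).** Consider the nonzero triples $(z,y,w)\in\mathbb R\times V\times\mathbb R$, modulo $(z,y,w)\sim(\mu z,\mu^2y,\mu^2w)$ for $\mu>0$. The systems
$$\begin{aligned}f_1&:\quad\dot z=0,&\dot y&=-\lambda y+\lambda z^2,&\dot w&=-z^2,\\ f_2&:\quad\dot z=0,&\dot y&=-\lambda y,&\dot w&=-z^2+8\operatorname{Re}y\end{aligned}$$
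descend to this sphere. They belong to the copy of $\mathfrak o_\lambda$ spanned by
$$X=-\lambda y\cdot\partial_y,\qquad z^2v\cdot\partial_y,\qquad\langle v^*,y\rangle\partial_w,\qquad z^2\partial_w.$$
Their $X$-components are nonzero, so they are regular in the algebra they generate.

Put $o=[0,0,-1]$ and $O=\{z\ne0\}\cup\{w<-8|y|\}$. Along either mode,
$$|y(t)|\le|y(0)|+2z^2,\qquad w(t)\le w(0)+8|y(0)|,$$
so $o$ is stable.

If $z\ne0$, then $y$ stays bounded and $w\to-\infty$. If $z=0$, then $y\to0$ and $w+8|y|$ does not increase. Thus $O$ is forward invariant and both modes are GAS on $O$.

The average has the solutions $y=z^2/2$, $w=w(0)+tz^2$, which leave every small neighbourhood of $o$.

**Example 4 ($\mathfrak{aff}\oplus\mathfrak{aff}$).** Consider the nonzero triples $(y_1,y_2,w)$, modulo $(y,w)\sim(\mu y,\mu^2w)$, and the fields
$$f_1=-\tfrac12y_1\partial_{y_1}-y_2^2\partial_w,\qquad f_2=-\tfrac12y_2\partial_{y_2}-y_1^2\partial_w.$$
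Their four summands span $\mathfrak{aff}\oplus\mathfrak{aff}$.

Put $o=[0,0,-1]$ and $O=\{y_1y_2\ne0\}\cup\{w<0\}$. This set is forward invariant. The point $o$ is stable because $|y|$ and $w$ do not increase.

Under $f_1$, either $y_2\ne0$ and $w\to-\infty$, or $y_2=0$, $w<0$ and $y_1\to0$. So $f_1$ is GAS on $O$, and so is $f_2$ by symmetry. However, every point with $y_1y_2\ne0$ and $w=y_1^2+y_2^2$ is an equilibrium of the average on the sphere.

This failure is purely global: $|y|^2/|w|$ is a common Lyapunov function on $\{w<0\}$.

## 4. Structure of the Vessiot–Guldberg algebra

From now on, **$\mathfrak g$ has no subquotient in $\mathcal L$.**

**Proposition 7.** *Every nilpotent subalgebra of $\mathfrak g$ has class at most two. Moreover,*
$$\mathfrak g=\mathfrak k\oplus(\mathfrak h\ltimes\mathfrak n),\qquad\mathfrak n=\bigoplus_{a\in\Lambda}\mathfrak n_a,$$
*where $\mathfrak k$ is compact semisimple, $\mathfrak h$ and $\mathfrak n$ are nilpotent, and $\Lambda\subset\mathfrak h^*\setminus\{0\}$ is finite. The following hold.*

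1. *For $\xi\in\mathfrak h$, the eigenvalues of $\operatorname{ad}\xi$ on $\mathfrak n_a$ have real part $a(\xi)$. They vanish if $a(\xi)=0$.*
2. *We have $[\mathfrak n_a,\mathfrak n_b]\subset\mathfrak n_{a+b}$. This bracket is zero unless $b=ca$ with $c\ne-1$.*

*Proof.* A nilpotent algebra of class at least three contains $X,Y$ with $[X,[X,Y]]\ne0$. These generate an algebra with quotient $\mathfrak n_4$, which proves the first assertion.

A noncompact semisimple algebra contains $\mathfrak{sl}(2,\mathbb R)$. So a Levi factor $\mathfrak k$ is compact.

We next use a standard observation [4]. Suppose that an element $X$ of a solvable subalgebra $\mathfrak s$ has a nonzero imaginary eigenvalue on $\mathfrak s$. Then $X$ rotates a two-dimensional composition factor $I/J$ of the adjoint module, and $(\mathbb RX+I)/J\cong\mathfrak e(2)$. This is excluded.

Let $\mathfrak r$ be the radical. Applying the observation to $\mathbb RX+\mathfrak r$, for $X\in\mathfrak k$, gives $[\mathfrak k,\mathfrak r]=0$.

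Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak r$. Let $\mathfrak n_a$ be the real form of the sum of the root spaces whose root has real part $a\ne0$. The observation, applied to $\mathfrak r$, gives (1) and $\mathfrak r=\mathfrak h\oplus\mathfrak n$. The space $\mathfrak n$ lies in the nilradical $\mathfrak m$ of $\mathfrak r$, which has class at most two.

To prove (2), suppose that $[\mathfrak n_a,\mathfrak n_b]\ne0$ and that some $X\in\mathfrak h$ has $a(X)=1$, $b(X)=-1$. Put $D=\operatorname{ad}X$. Since $D$ has no nonzero imaginary eigenvalue on $\mathfrak r$, it has eigenvalues $\pm\lambda$, with $\operatorname{Re}\lambda=1$, whose generalized eigenspaces in $\mathfrak m_{\mathbb C}$ do not commute.

Let $V_\pm\subset\mathfrak m$ be the corresponding real subspaces, and put $Z=[V_++V_-,V_++V_-]$. Then $Z$ is central in $\mathfrak m$, and $D|_Z$ is not invertible. Choose $0\ne\psi\in Z^*$ with $\psi\circ D=0$. The form $\omega=\psi([\cdot,\cdot])$ is nonzero and $D$-invariant, and $V_\pm$ are isotropic.

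Choose a minimal $D$-invariant subspace $V'\subset V_+$ not orthogonal to $V_-$. Divide $\mathbb RX+V'+V_-+Z$ by $\ker\psi$ and by the radical of $\omega$ on $V'+V_-$. The result is $\mathfrak o_\lambda$, a contradiction.

Such an $X$ exists whenever $a,b$ are independent or $b=-a$. This proves (2), and shows that $\mathfrak n$ is an ideal. ∎

Thus $G=K\times(N\rtimes H)$ with $K$ compact. For $\xi\in\mathfrak h$, put $\mathfrak n^\xi=\bigoplus_{a(\xi)=0}\mathfrak n_a$.

**Lemma 8.** *Let $f$ be attracting, with $\mathfrak h$-component $\xi$. Its $\mathfrak r$-component $f'$ is conjugate under $N$ to $\xi+Y$, with $Y\in\mathfrak n^\xi$. If $f$ is regular, or if $\mathfrak g$ has no subalgebra $\mathfrak{aff}$, then $\xi$ is attracting.*

*Proof.* Since $K$ is compact, $f'$ is attracting. The map $\operatorname{ad}\xi$ is invertible on every $\mathfrak n_a$ with $a(\xi)\ne0$. Two conjugations remove these components of $f'$, first modulo $[\mathfrak n,\mathfrak n]$ and then within it. Hence $\xi+Y$ is attracting.

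If $f$ is regular, then $\mathfrak n^\xi=0$ and we are done.

In the other case, no $\operatorname{ad}X$ has a nonzero real eigenvalue. Choose $X\in\mathfrak h$ with $a(X)\ne0$ for all $a\in\Lambda$. The elements
$$\operatorname{Ad}(e^{sX})(\xi+Y)=\xi+s[X,\xi]+e^{s\operatorname{ad}X}Y,\qquad s\in\mathbb R,$$
are attracting. They lie in the nilpotent algebra $\mathbb R\xi+[\mathfrak h,\mathfrak h]+\mathfrak n^\xi$. By Lemma 6, it suffices to show that $\xi$ lies in their convex hull.

Otherwise, separation gives a nonnegative function $cs+\psi(s)$ that is not identically zero. Here $\psi$ is an exponential polynomial whose exponents have nonzero real and imaginary parts.

If $\psi\ne0$, it dominates $cs$ at one end of the line. Its leading term there is $|s|^qe^{\mu s}$ times a nonzero trigonometric polynomial of mean zero, so the function changes sign. If $\psi=0$, then $cs$ changes sign. Both cases are impossible. ∎

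## 5. Reduction to a Cartan subgroup

Let $\xi_i$ be the $\mathfrak h$-component of $f_i$. In this section we assume that all the $\xi_i$ are attracting, and take $r_0$ from Lemma 6. Constants denoted by $C$ may change from line to line.

Let $\xi(t)$ and $Y(t)$ be the $\mathfrak h$- and $\mathfrak n$-components of an admissible control of length $T$. Up to a factor in $K$, its curve is $\nu(t)h(t)$, where
$$\dot h=h\,\xi,\qquad\dot\nu=\nu\operatorname{Ad}(h)Y.$$
Put
$$\chi_a(t)=\int_0^ta(\xi(s))\,ds,\qquad\varphi(t)=\min(t,T-t).$$
For $\zeta\in\mathfrak h$, Proposition 7 gives
$$\|\operatorname{Ad}(e^\zeta)|_{\mathfrak n_a}\|\le C(1+|\zeta|)^Ce^{a(\zeta)}.\tag{2}$$
Since $a$ vanishes on $[\mathfrak h,\mathfrak h]$, it follows that
$$\|\operatorname{Ad}(h(s)^{-1}h(t))|_{\mathfrak n_a}\|\le C(1+|t-s|)^Ce^{\chi_a(t)-\chi_a(s)}.\tag{3}$$

**Definition.** The *impulse* at time $t$ with value $Z\in\mathfrak n$ is $E(t,Z)=h(t)e^Zh(t)^{-1}$. Its *size* is $|Z|$.

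**Lemma 9.** *There are constants $J$ and $C$, independent of the control, such that*
$$\nu(T)=E(t_1,Z_1)\cdots E(t_J,Z_J),\qquad t_1\le\dots\le t_J.$$
*Each $Z_j$ lies in a single $\mathfrak n_a$, and $|Z_j|\le C(1+\varphi(t_j))^C$.*

*Proof.* Choose a basis of $\mathfrak n$ with $e_i\in\mathfrak n_{a_i}$, and write $\operatorname{Ad}(h(t))Y(t)=\sum c_i(t)e_i$. By (3), there is $p$ such that
$$|c_i(t)|\le C(1+t)^pe^{\chi_{a_i}(t)}.$$
With $w_i(t)=(1+t)^{-p-2}e^{-\chi_{a_i}(t)}$, the integrals $\int w_i|c_i|$ are uniformly bounded.

Approximate $\nu(T/2)$ by time-ordered products of exponentials of the $e_i$. Apply Lemma 5 with these weights, and pass to a convergent subsequence. We obtain at most $(\dim\mathfrak n)^2$ factors $\exp(ce_i)$, at ordered times $t\le T/2$, with $|c|\le C/w_i(t)$. By (3), each is an impulse of size at most $C(1+t)^C$.

For $\nu(T/2)^{-1}\nu(T)$, conjugate by $h(T)^{-1}$ and repeat the argument with $T-t$ in place of $t$. ∎

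The next lemma is the main step. It shows that impulses far from both ends of the interval cannot destroy stability. It exploits the exponential distortion of $N$, familiar from the geometry of solvable groups [12].

**Lemma 10.** *Consider controls $\xi^k$ in $\operatorname{conv}\{\xi_i\}$ with lengths $T_k\to\infty$ and curves $h_k$. Let $L_k$ be a product of a fixed number of impulses at ordered times $t_{kj}$. Suppose that $\varphi(t_{kj})\to\infty$ and that the sizes are at most $\varphi(t_{kj})^C$. Then, for every fixed $h_0\in H$, a subsequence of $h_0L_kh_k(T_k)$ contracts $D_{r_0}$.*

*Proof.* We omit the index $k$, write $\varphi_j=\varphi(t_j)$, and pass to subsequences freely.

*Step 1: grouping the impulses.* We may assume that the limits
$$d_{ij}=\lim\frac{\log(1+|t_i-t_j|)}{\log\varphi_i}\in[0,\infty]$$
exist. The condition $d_{ij}=0$ is an equivalence relation whose classes are consecutive. Choose $\gamma\in(0,1/3)$ smaller than every positive $d_{ij}$.

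For each class, choose one of its times $t_*$. Put $\varphi_*=\varphi(t_*)$ and $\ell=\varphi_*^\gamma$. The windows $[t_*-\ell,t_*+\ell]$ are disjoint for large $k$. The times within a class differ by $o(\ell)$. By (3), the impulses of the class therefore multiply to a single impulse $E(t_*,Z)$ with $|Z|\le e^{o(\ell)}$.

*Step 2: a deformation that works for all weights.* In each window, we may assume that the rescaled paths
$$s\longmapsto\ell^{-1}\int_{t_*}^{t_*+\ell s}\xi(t)\,dt,\qquad s\in[-1,1],$$
converge uniformly to a path $c$ with $c(0)=0$.

We claim that there are a smooth $P:[-1,1]\to\mathfrak h$, supported in the interior, and points $s_a$, such that
$$a\big(c(s_a)+\beta P(s_a)\big)>0\tag{4}$$
for all $a\in\Lambda$ and all small $\beta>0$. Prescribe $P(0)=-\int_{-1/2}^{1/2}c(s)\,ds$. There are three cases.

- If $a\circ c$ is positive somewhere, take such a point for $s_a$.
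- If $a\circ c\le0$ but it does not vanish identically on $[-\frac12,\frac12]$, then $a(P(0))>0$. Take $s_a=0$.
- For the remaining weights, choose distinct points $s_a\in(0,\frac12)$ and prescribe $a(P(s_a))>0$.

This proves the claim.

*Step 3: the change of variables.* Put $p(t_*+\ell s)=\beta\ell P(s)$ on each window. Let $\varphi_0$ be the minimum of $T$ and all the $\varphi_j$. On the initial interval $[0,\varphi_0^\gamma]$, put
$$p(t)=-(1-t/\varphi_0^\gamma)\log h_0.$$
Set $p=0$ elsewhere.

For a curve $z$ in $[\mathfrak h,\mathfrak h]$, the curve $\tilde h=h\exp(p+z)$ has control
$$\xi+\dot p+\dot z-[p,\xi]-\tfrac12[p,\dot p].$$
Take $z(0)=0$ and $\dot z=[p,\xi]+\frac12[p,\dot p]-\omega$, with $\omega$ defined as follows.

The integral of $[p,\xi]+\frac12[p,\dot p]$ over a window is $O(\ell^2)$. Spread it evenly over $[t_*-\varphi_*/4,t_*+\varphi_*/4]$. Spread the integral over the initial interval evenly over $[0,\varphi_0/4]$. Let $\omega$ be the sum of these densities.

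Since $2\gamma<1$, we have $\sup|\omega|\to0$. Moreover, $z=O(\varphi_*)$ on each window, because only classes with comparable values of $\varphi$ contribute there. Thus
$$\tilde h(0)=h_0^{-1},\qquad\tilde h(T)=h(T),$$
and the control of $\tilde h$ differs from $\xi$ by at most $C\beta+o(1)$.

*Step 4: absorbing the impulses.* In each window put $t_a=t_*+\ell s_a$. Factor $e^Z=\prod_ae^{Z_a}$, with $Z_a\in\mathfrak n_a$, in the order of the times $t_a$. Since $\mathfrak n$ is graded and has class at most two, this is possible with $|Z_a|\le e^{o(\ell)}$. We have
$$E(t_*,Z_a)=\tilde h(t_a)\,e^{Z_a'}\,\tilde h(t_a)^{-1},\qquad Z_a'=\operatorname{Ad}\big(\tilde h(t_a)^{-1}h(t_*)\big)Z_a.$$
The logarithm $\zeta$ of $\tilde h(t_a)^{-1}h(t_*)$ has norm $O(\varphi_*)$. By (4), $a(\zeta)\le-c_\beta\ell$ for some $c_\beta>0$ and all large $k$. Hence (2) gives $Z'_a\to0$.

Consequently, $h_0Lh(T)=\tilde h(0)^{-1}L\tilde h(T)$ is obtained from $\xi$ by a perturbation of size $C\beta+o(1)$ and finitely many jumps $e^{Z_a'}$ tending to $e$.

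*Step 5: contraction.* Fix $0<\varepsilon\le r_0$. By Lemma 6, there is $T_*$ such that unperturbed controls of length at least $T_*$ map $D_{2r_0}$ into $D_\varepsilon$. Cut $[0,T]$ into intervals with lengths between $T_*$ and $2T_*$.

For small $\beta$ and large $k$, each perturbed piece equals an element close to $e$ times the unperturbed piece. By (A2), it maps $D_{r_0}$ into $D_\varepsilon\subset D_{r_0}$. So does the product of the pieces. The subsequence was chosen independently of $\beta$ and $\varepsilon$, so the lemma follows. ∎

## 6. Stability and classification

**Theorem 11.** *Let GAS modes generate a finite-dimensional algebra $\mathfrak g$ with no subquotient in $\mathcal L$. Suppose that all the modes are regular, or that $\mathfrak g$ has no subalgebra $\mathfrak{aff}$. Then (1) is GUAS.*

*Proof.* By Lemma 8, the $\xi_i$ are attracting. After conjugating $\mathfrak h$, we may also assume that $f_1'\in\xi_1+\mathfrak n^{\xi_1}$. We verify the two hypotheses of Lemma 4.

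*Step 1: equicontinuity.* If $S$ is not equicontinuous, there are $\varepsilon>0$, $r_k\to0$ and $g_k\in S$ such that $g_k$ does not map $D_{r_k}$ into $D_\varepsilon$. By (A3), the lengths $T_k$ tend to infinity.

Apply Lemma 9. Along a subsequence, each impulse satisfies one of three alternatives: $t_j$ is bounded, $T_k-t_j$ is bounded, or $\varphi(t_j)\to\infty$. Therefore
$$g_k=b_k\,L_kh_k(T_k)\,b_k',\tag{5}$$
where $b_k\in N$ and $b_k'\in G$ are bounded, and $L_k$ satisfies Lemma 10. We have included the $K$-component in $b_k'$.

For large $k$, the first factor maps $D_{r_k}$ into $D_{r_0}$. A subsequence of the middle factor contracts $D_{r_0}$, and the last factor is equicontinuous. This is a contradiction.

For the remaining steps, fix $R$ and an admissible control $u$ on $[0,\infty)$. Choose $T_k\to\infty$ such that (5) holds for $g_k=g_u(T_k)$ and $b_k\to b$. The difficulty is that $b$ need not be defined on $D_R$. We will replace it by an initial segment of the true trajectory.

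*Step 2: directions reachable at late times.* Call $a\in\Lambda$ *fast* if $\chi_a(t)/\log t\to-\infty$, and *slow* otherwise.

Let $a$ be fast and $a'$ slow, with $[\mathfrak n_{a'},\mathfrak n_a]\ne0$. By Proposition 7, $a'$ is a negative multiple of $a$, so $\chi_{a'}\to+\infty$. Call this pair *resonant* if there are a constant $A$ and sequences $s\le t$, with $t\to\infty$, such that
$$\chi_{a'}(s)+\chi_a(t)\ge-A\log t.\tag{6}$$

Let $\mathfrak q$ be the sum of the slow spaces and of the brackets $[\mathfrak n_{a'},\mathfrak n_a]$ of resonant pairs. It is a subalgebra. Indeed, brackets are central in $\mathfrak n$, and if two slow spaces do not commute, the sum of their weights is a positive multiple of one of them. Put $Q=\exp\mathfrak q$.

We claim that every element of $Q$ is a limit of time-ordered products of a fixed number of impulses, at times $t\to\infty$ and with sizes at most $t^C$.

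For $Z'$ in a slow space, $e^{Z'}$ is a single such impulse, by (3).

For a resonant pair, take $Z'\in\mathfrak n_{a'}$, $Z\in\mathfrak n_a$, and $s,t$ as in (6). Since $a$ is fast, $\chi_{a'}(s)\to\infty$, and hence $s\to\infty$. With $\epsilon=e^{-\chi_{a'}(s)}$,
$$e^{Z'/\epsilon}e^{\epsilon Z}e^{-Z'/\epsilon}=e^{\epsilon Z+[Z',Z]}\longrightarrow e^{[Z',Z]}.$$
Place the three factors at times $s$, $t$ and $t'\ge t$, where $\chi_{a'}(t')\ge\chi_{a'}(s)$. By (3) and (6), each has size polynomial in its own time.

Every element of $Q$ is a finite product of elements of these two kinds. Placing their approximations at successively later times proves the claim.

*Step 3: recovering an initial segment.* The element $b_k^{-1}\nu(T_k)$ is a product of impulses $e^{y_j}$ at ordered times $t_j\to\infty$. By Lemma 9 and (3),
$$y_j\in\mathfrak n_{a_j},\qquad|y_j|\le t_j^Ce^{\chi_{a_j}(t_j)}.$$
The factors with fast weights tend to $e$.

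Move the slow factors to the right. This produces central commutators $[y_i,y_j]$, with $a_i$ slow, $a_j$ fast and $t_i\le t_j$. They lie in $\mathfrak q$ if the pair is resonant, and tend to zero otherwise. Hence
$$\nu(T_k)\in b_k\,\epsilon_k\,Q,\qquad\epsilon_k\to e.$$

Choose one sufficiently large term $T_0$ of the sequence $T_k$. We obtain
$$b=s\,\nu(T_0)\,q,$$
with $q\in Q$ and $s\in N$ as close to $e$ as we wish.

By Step 2, choose products of impulses $L_k'\to q$ whose times tend to infinity. Let them do so slowly enough to precede both $T_k/2$ and all the times in $L_k$. Then
$$b_k=s_k\,\nu(T_0)\,L_k',\qquad s_k\to s.$$
We may assume that $s_k$ maps $D_R$ into $D_{R+1}$. Also, $g_u(T_0)$ maps $D_{R+1}$ into some $D_{R'}$.

*Step 4: inserting a long arc of $f_1$.* Put $w_\tau=e^{-\tau f_1'}e^{2\tau\xi_1}$. The algebra $\mathbb R\xi_1+\mathfrak n^{\xi_1}$ is nilpotent. Hence
$$w_\tau=e^{\tau\xi_1/2}\,e^{Z_\tau}\,e^{\tau\xi_1/2},$$
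where $Z_\tau\in\mathfrak n$ grows polynomially in $\tau$.

By Lemma 10, $w_\tau$ maps $D_{r_0}$ into itself for some arbitrarily large values of $\tau$. Fix one for which $e^{\tau f_1}$ maps $D_{R'}$ into $D_{r_0}$. This is possible because $f_1$ is GAS.

Put $h_0=e^{-2\tau\xi_1}h(T_0)^{-1}$. Substituting Step 3 in (5) gives
$$g_u(T_k)=s_k\cdot g_u(T_0)\cdot e^{\tau f_1}\cdot w_\tau\cdot\big(h_0L_k'L_kh(T_k)\big)\cdot b_k''.$$
Here $b_k''$ is bounded and collects the remaining $K$-components.

The first four factors map $D_R$ into $D_{r_0}$. By Lemma 10, a subsequence of the fifth contracts $D_{r_0}$. The last is equicontinuous. So a subsequence of $g_u(T_k)$ contracts $D_R$, and Lemma 4 applies. ∎

*Proof of Theorem 1.* Suppose that $\mathcal P$ contains none of the listed algebras. Since $\mathfrak{sl}(2,\mathbb R)$ contains $\mathfrak{aff}$, Theorem 11 applies to every member of $\mathcal P$.

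Conversely, suppose that $\mathcal P$ contains one of them, say $\mathfrak b$. Then it contains all subquotients of $\mathbb R\oplus\mathfrak b$ and of $\mathfrak b\oplus\mathfrak b$. One of Examples 2–4 shows that it does not guarantee stability. ∎

*Proof of Theorem 2.* Examples 1–3 show that (1) implies (2). For the converse, by Theorem 11, it suffices to check that a subquotient $\mathfrak b\in\mathcal L$ of $\mathbb R\oplus\mathfrak a$ is also a subquotient of $\mathfrak a$.

Let $\mathfrak s\subset\mathbb R\oplus\mathfrak a$ map onto $\mathfrak b$. If $\mathfrak s$ does not contain the summand $\mathbb R$, it embeds in $\mathfrak a$. Otherwise $\mathfrak s=\mathbb R\oplus(\mathfrak s\cap\mathfrak a)$. For every member of $\mathcal L$, the centre lies in the derived algebra. Therefore $\mathfrak s\cap\mathfrak a$ already maps onto $\mathfrak b$. ∎

**Example 5.** Let $\mathfrak g$ be a direct sum of an abelian algebra and algebras $\mathbb R\ltimes_\lambda V$, with $\lambda\in1+i\mathbb R$ and $V$ as in Section 1.2. This algebra is metabelian. Every element acts semisimply on the derived algebra, with no nonzero imaginary eigenvalue. These properties exclude all subquotients in $\mathcal L$.

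Thus regular GAS modes generating $\mathfrak g$ always give a GUAS system. If every $\lambda$ is non-real, regularity is unnecessary. If two of them are real, Example 4 shows that it cannot be dropped.

## 7. Conclusions and outlook

- Theorem 1 answers Liberzon's question for structural properties of finite-dimensional algebras. Solvability does not suffice. Rotations, real dilations and oscillator brackets each give an obstruction, while spiral dilations are harmless.
- Theorem 2 gives an exact criterion for each algebra when the modes are regular. Neither theorem requires hyperbolicity, analyticity or backward completeness.
- We have not classified individual algebras for singular modes. The undecided algebras are those that contain $\mathfrak{aff}$ but have no subquotient in $\mathcal L$ and none isomorphic to $\mathfrak{aff}\oplus\mathfrak{aff}$. Infinite-dimensional algebras are also outside the scope of the method.
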